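\documentclass[12pt]{article}

\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\vnten}{\mathbin{\overline{\otimes}}}
\newcommand{\ip}[2]{{\langle {#1} , {#2} \rangle}}
\newcommand{\mc}{\mathcal}
\newcommand{\G}{\mathbb{G}}

\begin{document}

\title{Isometries of quantum convolution algebras\\ without the antipode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Daws and Pham proved that every isometric algebra isomorphism
$L^1(\G_2)\rightarrow L^1(\G_1)$, for locally compact quantum groups $\G_1$
and $\G_2$, comes from an isomorphism of $\G_1$ with $\G_2$ or with the
commutant $\G_2'$, twisted by a member of the intrinsic group.  We give a short
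proof.  Apart from Kadison's description of isometries between von Neumann
algebras, it uses only that the fundamental unitary of $\G_1$ is a unitary
corepresentation whose coefficients are dense.  In particular, there are no
calculations with Haar weights, modular automorphisms, the antipode or the
scaling group, and no reduction to an argument for Kac algebras.
\end{abstract}

\section{Introduction}

A locally compact group $G$ can be recovered from either of two Banach
algebras, provided that we remember the norm.  For the group algebra $L^1(G)$
this is due to Wendel \cite{wen}, and for the Fourier algebra $A(G)$ to Walter
\cite{wal}.  In both cases the isometric isomorphisms are known explicitly;
for Fourier algebras they are built from a translation and a group isomorphism
or anti-isomorphism.  De Canni\`ere, Enock and Schwartz \cite{des} found a
common generalisation to Kac algebras (see also \cite[Chapter~5]{es}), and Daws
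and Pham \cite[Theorem~3.16]{dp} extended this to the convolution algebra
$L^1(\G)$ of an arbitrary locally compact quantum group.

Let $T$ be the adjoint of an isometric algebra isomorphism
$L^1(\G_2)\rightarrow L^1(\G_1)$.  Following Walter and the later authors, one
starts from Kadison's work \cite{kad}, by which the map $\theta=T(\cdot)T(1)^*$
is multiplicative on a central summand $pL^\infty(\G_1)$ and
anti-multiplicative on the complementary summand $qL^\infty(\G_1)$.  The whole
difficulty is to show that one of these two behaviours holds everywhere.  For
Kac algebras this is done using the boundedness of the antipode.  Daws and Pham
work instead with the unitary antipodes $R_1$ and $R_2$.  They transport the
right Haar weight and its modular group through $\theta$, and use these to show
that $\theta^{-1}R_2\theta R_1$ has square the identity and commutes with the
scaling group.  A case analysis follows, in the last branch of which the scaling
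groups are trivial and the Kac algebra argument can be adapted.  We know of no
other proof in this generality.

We shall prove the same theorem by showing directly that one of the two
summands is commutative.  Let $w$ be a coefficient of the fundamental unitary
$W$ of $\G_1$, and let $y\in L^\infty(\G_1)$.  We calculate the coproduct of
$\theta(y)\theta(w)$ in two ways, on the ``mixed corner'' corresponding to
$q\otimes p$.  As $\theta$ reverses products in exactly one leg there, one of
the answers has $\Delta_1(y)$ standing between $W_{13}$ and $W_{23}$, while the
other has it outside.  Cancelling unitaries then gives
\[ q(ab-ba)\otimes p(cd-dc)=0 \qquad (a,b,c,d\in L^\infty(\G_1)), \]
from which the theorem is immediate.  There is one analytic point to watch:
the tensor product of a homomorphism with an anti-homomorphism is in general
unbounded.  This is dealt with by a single use of the Cauchy--Schwarz
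inequality.

The reduction to $\theta$ is thus borrowed, and we repeat it for completeness.
The idea of cutting $W$ by $p$ and $q$ appears in \cite[Section~5.5]{es} and at
the end of the proof in \cite{dp}, where an antipode is used to reassemble the
pieces into a unitary.  Our estimate is of the ``row and column'' type familiar
from the extended Haagerup tensor product \cite{er}, although no operator space
theory is needed.  What we believe to be new is the calculation on the mixed
corner, and its use in place of the antipode.

\section{Locally compact quantum groups}\label{sec:lcqg}

We recall only what is needed, referring to \cite{kv,kusvn} for the general
theory, and keeping to the notation of \cite{dp}.

Let $(M,\Delta)$ be a Hopf-von Neumann algebra, so that $\Delta:M\rightarrow
M\vnten M$ is a coassociative normal unital $*$-homomorphism.  The product of
the Banach algebra $M_*$, and the actions of $M$ on $M_*$, are given by
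\[ \ip{x}{\omega\omega'}=\ip{\Delta(x)}{\omega\otimes\omega'},\qquad
\ip{x}{a\omega}=\ip{xa}{\omega},\qquad \ip{x}{\omega a}=\ip{ax}{\omega}. \]
The unitaries $u\in M$ satisfying $\Delta(u)=u\otimes u$ form the
\emph{intrinsic group}.  For vectors $\xi,\xi'$ in a Hilbert space, we write
$\omega_{\xi,\xi'}$ for the functional $x\mapsto(x\xi|\xi')$.

A locally compact quantum group $\G$ is a Hopf-von Neumann algebra
$M=L^\infty(\G)$ which admits left and right Haar weights.  Its predual is
$L^1(\G)$, and it acts standardly on $K=L^2(\G)$.  The one fact which we take
from the theory is the following, for which see \cite[Section~1]{kusvn}.  There
is a unitary $W\in M\vnten\mc B(K)$, the fundamental unitary, such that
\begin{equation}\label{eq:W}
(\Delta\otimes\iota)(W)=W_{13}W_{23},\qquad
\{(\iota\otimes\omega)(W):\omega\in\mc B(K)_*\}
\text{ is $\sigma$-weakly dense in }M.
\end{equation}

Fix an orthonormal basis $(\varepsilon_i)$ of $K$, and regard $W$ as the matrix
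with entries $w_{ij}=(\iota\otimes\omega_{\varepsilon_j,\varepsilon_i})(W)$.
Then the $w_{ij}$ span a $\sigma$-weakly dense subspace of $M$, and
\begin{equation}\label{eq:entries}
\Delta(w_{ij})=\sum_k w_{ik}\otimes w_{kj},\qquad
\sum_k w_{ik}w_{ik}^*=1=\sum_k w_{kj}^*w_{kj},
\end{equation}
with $\sigma$-weak convergence.  In the same way we regard members of
$M\vnten M\vnten\mc B(K)$ as matrices over $M\vnten M$, and we identify
$z\in M\vnten M$ with $z\otimes1$.  Thus $z$ commutes with a matrix exactly when
it commutes with every entry.  The entries of $W_{13}$ are $w_{ij}\otimes1$, and
those of $W_{23}$ are $1\otimes w_{ij}$.  By density, $z$ commutes with $W_{13}$
if and only if it commutes with $M\otimes1$, and with $W_{23}$ if and only if it
commutes with $1\otimes M$.

\subsection{Isomorphisms and commutants}\label{sec:iso}

The following terminology comes from \cite{dp}.

\begin{definition}
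Let $\theta:L^\infty(\G_1)\rightarrow L^\infty(\G_2)$ be a normal
$*$-isomorphism or anti-$*$-isomorphism with
$\Delta_2\theta=(\theta\otimes\theta)\Delta_1$.  We call $\theta$ a
\emph{quantum group isomorphism} in the first case, and a \emph{quantum group
commutant isomorphism} in the second.
\end{definition}

Let $J$ be the modular conjugation on $L^2(\G_2)$.  The commutant $\G_2'$ is
obtained by transporting the coproduct of $L^\infty(\G_2)$ to $L^\infty(\G_2)'$
along the anti-$*$-isomorphism $x\mapsto Jx^*J$, see \cite[Section~4]{kusvn}.
So composing a commutant isomorphism with this map gives a quantum group
isomorphism from $\G_1$ to $\G_2'$.

\section{Isometries of convolution algebras}

Let $\G_1$ and $\G_2$ be locally compact quantum groups.  We write
$M=L^\infty(\G_1)$ and $H=L^2(\G_2)$, and $W=(w_{ij})$ will always be the
fundamental unitary of $\G_1$.  Let $T_*:L^1(\G_2)\rightarrow L^1(\G_1)$ be an
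isometric algebra isomorphism, and let $T:M\rightarrow L^\infty(\G_2)$ be its
adjoint.

Kadison's results \cite[Theorems~7 and~10]{kad}, which hold for any bijective
linear isometry between von Neumann algebras, tell us that $u=T(1)$ is unitary,
and that $\theta:x\mapsto T(x)u^*$ is the direct sum of a $*$-isomorphism and an
anti-$*$-isomorphism.  That is, there are central projections $p,q\in M$ with
$p+q=1$ and
\begin{equation}\label{eq:kad}
\theta(x)^*=\theta(x^*),\qquad \theta(x)\theta(y)=\theta(pxy+qyx)
\qquad (x,y\in M).
\end{equation}
The map $\theta$ is normal, and its preadjoint is the bijection
$\theta_*:\omega\mapsto T_*(u^*\omega)$.

\begin{lemma}\label{lem:twist}
The unitary $u$ belongs to the intrinsic group of $\G_2$, and
\begin{equation}\label{eq:int}
\ip{\Delta_2(\theta(x))}{\omega\otimes\omega'}
=\ip{\Delta_1(x)}{\theta_*(\omega)\otimes\theta_*(\omega')}
\qquad (x\in M,\ \omega,\omega'\in L^1(\G_2)).
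\end{equation}
\end{lemma}
\begin{proof}
That $T_*$ is multiplicative means that \eqref{eq:int} holds with $T$ in place
of $\theta$.  Putting $x=1$ there gives $\Delta_2(u)=u\otimes u$.  So
$\Delta_2(\theta(x))=\Delta_2(T(x))(u^*\otimes u^*)$, and \eqref{eq:int} follows
from the identity for $T$, applied to $u^*\omega$ and $u^*\omega'$.
\end{proof}

\subsection{The mixed corner}

By \eqref{eq:kad}, $\theta(p)$ and $\theta(q)$ are central projections.  In this
subsection, let
\[ \xi\in\theta(q)H,\qquad \eta\in\theta(p)H,\qquad \xi',\eta'\in H,\qquad
\mu=\theta_*(\omega_{\xi,\xi'}),\qquad \nu=\theta_*(\omega_{\eta,\eta'}). \]
Again by \eqref{eq:kad}, we have that
\begin{equation}\label{eq:vec}
\theta(x)\theta(y)\xi=\theta(yx)\xi,\qquad
\theta(x)\theta(y)\eta=\theta(xy)\eta \qquad (x,y\in M).
\end{equation}
Hence $\theta_*(\omega_{\theta(a)\xi,\xi'})=\mu a$ and
$\theta_*(\omega_{\theta(b)\eta,\eta'})=b\nu$ for $a,b\in M$, and so
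\eqref{eq:int} gives
\begin{equation}\label{eq:sand}
\big(\Delta_2(\theta(y))\,(\theta(a)\xi\otimes\theta(b)\eta)
\,\big|\,\xi'\otimes\eta'\big)
=\ip{(a\otimes1)\Delta_1(y)(1\otimes b)}{\mu\otimes\nu}
\qquad (a,b,y\in M).
\end{equation}

The next lemma is the reason for working with $q$ in the first leg and $p$ in
the second.

\begin{lemma}\label{lem:sum}
For all $i,j$ we have that
\[ \Delta_2(\theta(w_{ij}))(\xi\otimes\eta)
=\sum_k\theta(w_{ik})\xi\otimes\theta(w_{kj})\eta, \]
where the sum converges absolutely in $H\otimes H$.
\end{lemma}
\begin{proof}
By \eqref{eq:vec}, \eqref{eq:entries} and the normality of $\theta$,
\begin{align*}
\sum_k\|\theta(w_{ik})\xi\|^2
&=\sum_k\big(\theta(w_{ik}w_{ik}^*)\xi\big|\xi\big)=\|\xi\|^2,\\
\sum_k\|\theta(w_{kj})\eta\|^2
&=\sum_k\big(\theta(w_{kj}^*w_{kj})\eta\big|\eta\big)=\|\eta\|^2.
\end{align*}
The Cauchy--Schwarz inequality now gives absolute convergence.  The inner
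product of the sum with $\xi'\otimes\eta'$ is
$\sum_k\ip{w_{ik}\otimes w_{kj}}{\mu\otimes\nu}
=\ip{\Delta_1(w_{ij})}{\mu\otimes\nu}$.  By \eqref{eq:int}, the left-hand side
has the same inner product with $\xi'\otimes\eta'$.  As $\xi'$ and $\eta'$ are
arbitrary, the two vectors agree.
\end{proof}

Let $P=q\otimes p$, a central projection in $M\vnten M$.

\begin{proposition}\label{prop:comm}
If $y\in pM$, then $P\Delta_1(y)$ commutes with $M\otimes1$.  If $y\in qM$, then
$P\Delta_1(y)$ commutes with $1\otimes M$.
\end{proposition}
\begin{proof}
Let $y\in M$.  Apply the bounded operator $\Delta_2(\theta(y))$ to both sides of
the identity in Lemma~\ref{lem:sum}, and take the inner product with
$\xi'\otimes\eta'$.  On the left we use that $\Delta_2$ is multiplicative,
followed by \eqref{eq:kad} and \eqref{eq:int}; on the right we use
\eqref{eq:sand}.  The result is
\[ \ip{\Delta_1(pyw_{ij}+qw_{ij}y)}{\mu\otimes\nu}
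=\sum_k\ip{(w_{ik}\otimes1)\Delta_1(y)(1\otimes w_{kj})}{\mu\otimes\nu}. \]
The right-hand side is the value of $\mu\otimes\nu$ at the $(i,j)$ entry of
$W_{13}\Delta_1(y)W_{23}$.  As the four vectors vary, the functionals $\mu$ span
a dense subspace of $qM_*$, and the functionals $\nu$ span a dense subspace of
$pM_*$.  Since $\Delta_1(w_{ij})$ is the $(i,j)$ entry of $W_{13}W_{23}$, we
conclude that
\[ P\Delta_1(py)\,W_{13}W_{23}+W_{13}W_{23}\,P\Delta_1(qy)
=W_{13}\,P\Delta_1(y)\,W_{23}. \]
If $y\in pM$, the second term vanishes, and cancelling $W_{23}$ shows that
$P\Delta_1(y)$ commutes with $W_{13}$, and so with $M\otimes1$.  If $y\in qM$,
the first term vanishes, and cancelling $W_{13}$ shows that $P\Delta_1(y)$
commutes with $W_{23}$, and so with $1\otimes M$.
\end{proof}

\begin{corollary}\label{cor:ab}
At least one of the algebras $pM$ and $qM$ is commutative.
\end{corollary}
\begin{proof}
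Set $e=P\Delta_1(p)$ and $f=P\Delta_1(q)$, so that $e+f=P$, and let
$a,b,c,d\in M$.

The entries of $eW_{13}W_{23}$ are $P\Delta_1(pw_{ij})$, so by the proposition
this matrix commutes with $M\otimes1$.  So does $W_{23}^*$, and hence so does
$eW_{13}$.  By density, $e(x\otimes1)$ commutes with $M\otimes1$ for every
$x\in M$.  Taking $x=a$ and then $x=1$, we find that
\[ e(ab\otimes1)=(b\otimes1)\,e\,(a\otimes1)=e(ba\otimes1). \]
Similarly, the entries of $W_{13}W_{23}f$ are $P\Delta_1(qw_{ij})$, so this
matrix commutes with $1\otimes M$, and hence so does $W_{23}f$.  Thus
$(1\otimes x)f$ commutes with $1\otimes M$ for every $x\in M$, and
\[ (1\otimes dc)f=(1\otimes c)\,f\,(1\otimes d)=(1\otimes cd)f. \]
Therefore
\[ q(ab-ba)\otimes p(cd-dc)
=\big(1\otimes(cd-dc)\big)\,(e+f)\,\big((ab-ba)\otimes1\big)=0. \]
If $pM$ is not commutative, we may choose $c,d$ with $p(cd-dc)\not=0$, and then
$q(ab-ba)=0$ for all $a,b\in M$.
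\end{proof}

\subsection{The main result}

We can now recover the theorem of Daws and Pham.

\begin{theorem}\label{thm:main}
Let $\G_1$ and $\G_2$ be locally compact quantum groups, and let $T$ be the
adjoint of an isometric algebra isomorphism $T_*:L^1(\G_2)\rightarrow
L^1(\G_1)$.  Then $u=T(1)$ belongs to the intrinsic group of $\G_2$, the map
$\theta=T(\cdot)u^*$ is a quantum group isomorphism or a quantum group commutant
isomorphism, and
\[ T_*(\omega)=\theta_*(u\omega)\qquad(\omega\in L^1(\G_2)). \]
Consequently, $\G_1$ is isomorphic to $\G_2$ or to $\G_2'$.
\end{theorem}
\begin{proof}
The claim about $u$ is in Lemma~\ref{lem:twist}, and the formula for $T_*$
follows from the definition of $\theta$.  By \eqref{eq:kad}, the normal
bijection $\theta$ is a $*$-isomorphism if $qM$ is commutative, and an
anti-$*$-isomorphism if $pM$ is commutative.  By Corollary~\ref{cor:ab}, one of
these cases occurs.  In either case $\theta\otimes\theta$ extends to a normal
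map on $M\vnten M$, and then \eqref{eq:int} says that
$\Delta_2\theta=(\theta\otimes\theta)\Delta_1$.  The last claim follows from
Section~\ref{sec:iso}.
\end{proof}

We remark that the proof used nothing about $\G_1$ beyond \eqref{eq:W}, and
nothing about $\G_2$ beyond its coproduct.  So the description of $T_*$ remains
true for any two Hopf-von Neumann algebras, provided that the first has a
unitary corepresentation, on some Hilbert space, whose coefficients are
$\sigma$-weakly dense.  Some such hypothesis is needed.  Indeed, give
$\mathbb M_2\oplus\mathbb M_2$ the coproduct $x\mapsto x\otimes1$, so that
$\omega\omega'=\ip{1}{\omega'}\omega$.  Transposing the second summand defines a
unital isometry whose preadjoint is an algebra isomorphism, but which is neither
multiplicative nor anti-multiplicative.

\end{document}
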